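\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ph}{\vec{\Phi}}
\newcommand{\Ps}{\vec{\Psi}}
\newcommand{\n}{\vec{n}}
\newcommand{\w}{\vec{w}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\V}{\mathscr{V}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\npl}{n_{\mathrm{p}}}
\newcommand{\nnp}{n_{\mathrm{np}}}
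\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\hg}{{\hat g}}
\newcommand{\fp}{\mathrm{fp}\!\int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The exact Morse index of branched Willmore spheres in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Morse index of every branched Willmore sphere obtained by inverting a non-flat complete minimal surface with finite total curvature and vanishing flux. Ends of any multiplicity and interior branch points are allowed. If there are $\npl$ planar ends and $\nnp$ non-planar ends, the index is $\npl+3\nnp-3-\delta$, where the integer $\delta\geq 0$ is determined by an explicit residue formula. In particular, the index is at most $m-3$ when the energy is $4\pi m$, and this bound holds in every genus. The defect $\delta$ vanishes if there are at most three branch points, or if the energy is at most $20\pi$. It does not always vanish: we construct a branched sphere with $m=20$ embedded planar ends whose index is less than $m-3$.
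\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and main results}

The Willmore spheres which arise from min-max procedures or from bubbling may have branch points (\cite{eversion}, \cite{MR}), whereas a closed formula for the Morse index has only been available for immersed spheres. The aim of this paper is to compute the index in the presence of branch points. Let us first fix the setting. If $\Sigma$ is a closed connected Riemann surface, the Willmore energy of a branched immersion $\Ps:\Sigma\rightarrow\R^3$ is
\[
W(\Ps)=\int_\Sigma H^2\dv_{\hg},
\]
where $\hg$ is the induced metric and $H$ is the mean of the principal curvatures. The energy $\int(1+H^2)\dv$ of a surface in $S^3$ equals the energy $W$ of its stereographic projection from any point outside the surface. We shall therefore work in $\R^3$, and all statements apply to each of these projections.

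Let $\Ph:\Sigma\setminus\{p_1,\cdots,p_n\}\rightarrow\R^3\setminus\{0\}$ be a complete branched minimal surface with finite total curvature. This means that $\varphi=2\,\partial\Ph$ is a non-zero meromorphic $1$-form on $\Sigma$ with values in the null cone of $\C^3$, whose poles are the \emph{ends} $p_1,\cdots,p_n$. Throughout the paper we assume that
\begin{equation}\label{hyp}
\Ph\text{ is not contained in a plane, }\qquad \Res_{p_j}\varphi=0\quad(1\leq j\leq n),\qquad\text{and}\qquad\Ps=\frac{\Ph}{|\Ph|^2}.
\end{equation}
The first condition only excludes the covers of a round sphere. The second one says that the flux vanishes. It is the condition for the Willmore equation of $\Ps$ to hold without Dirac masses (\cite[Theorem A]{MR}).

By Bryant's theorem \cite{bryant}, every immersed Willmore sphere which is not round is of the form \eqref{hyp}, up to translation. Michelat and Rivi\`ere \cite[Theorem G]{MR} proved the same for the non-umbilic branched Willmore spheres which are weak limits or bubbles of Willmore immersions. See also Lamm and Nguyen \cite{LN}, and the preprint of Martino \cite{martino}, where conformal minimality is stated for all branched Willmore spheres. Our results concern the surfaces \eqref{hyp}, and their proofs do not use these classifications.

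We attach two positive integers to each $p\in\Sigma$. The \emph{multiplicity} $\theta_p$ is defined by $\ord_p\varphi=-\theta_p-1$ if $p$ is an end, and by $\ord_p\varphi=\theta_p-1$ otherwise. The branch points of $\Ps$ are the points where $\theta_p\geq2$. We let $k_p$ be the local degree at $p$ of the Gauss map $\n:\Sigma\rightarrow S^2$ of $\Ph$. An end $p$ is \emph{planar} if it stays at bounded distance from a plane, or equivalently if $k_p>\theta_p$. A planar end need not be embedded. We write $\npl$ and $\nnp$ for the numbers of planar and non-planar ends. The energy is
\[
W(\Ps)=4\pi m,\qquad m=\sum_{j=1}^n\theta_{p_j}.
\]

\begin{definition}
A continuous map $\w:\Sigma\rightarrow\R^3$, of class $W^{2,2}_{\mathrm{loc}}$ away from the branch points, is an \emph{admissible variation} of $\Ps$ if
\[
|d\w|_{\hg}\in L^\infty(\Sigma)\qquad\text{and}\qquad\Delta_{\hg}\w\in L^2(\Sigma,d\mathrm{vol}_{\hg}).
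\]
The index $\Ind_W(\Ps)$ is the maximal dimension of a space of admissible variations on which the quadratic form $D^2W(\Ps)[\w,\w]=\frac{d^2}{dt^2}W(\Ps+t\w)_{|t=0}$ is negative definite.
\end{definition}

These variations move the branch points freely in $\R^3$ and preserve their multiplicities. The definition follows \cite[Section 3]{mic19}. We require the whole Laplacian, and not only its normal part, to be square integrable, so that $\Ps+t\w$ has finite energy. For an immersion we recover the usual space $W^{2,2}\cap W^{1,\infty}$.

For immersed spheres, Michelat \cite{mic16} proved that $\Ind_W(\Ps)\leq m$ and suggested the bound $m-3$. Hirsch and M\"ader-Baumdicker \cite{HM} showed that the index is $m-d$, where $d$ is the dimension of the span of the normals at the ends. Hirsch, Kusner and M\"ader-Baumdicker \cite{HKM} then proved that $d=3$. For branched surfaces, Michelat \cite[Theorem C]{mic19} studied normal variations and obtained the upper bound $n$, which he lowered to $n-1$ when the flux vanishes and the ends have multiplicity at most $2$. Our first result is the following.

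\begin{theorem}\label{bound}
Let $\Sigma$ have any genus, and let $\Ps:\Sigma\rightarrow\R^3$ be as in \eqref{hyp}, with $W(\Ps)=4\pi m$. Then
\begin{equation}\label{eqbound}
\Ind_W(\Ps)\leq \npl+3\nnp-3\leq m-3.
\end{equation}
\end{theorem}

Ends of multiplicity at most $2$ with no flux are planar, so in that case the bound is $n-3$. The weight $3$ reflects the fact that a tangential displacement of a non-planar end cannot be undone by a reparametrisation. Normal variations therefore do not detect the whole index, which may exceed $n$. Remark \ref{normal} gives the corresponding statement for variations which are normal at the ends.

Suppose now that $\Sigma=S^2$, so that $\Ph=\Re f$ for a rational map $f$ with values in $\C^3$, and $df=\varphi$. We extend the scalar and vector products bilinearly to $\C^3$, and we set
\[
R_Ax=\s{A}{A}\,x-2\s{A}{x}A,\qquad A,x\in\C^3.
\]
Let $\Ob$ be the complex vector space of the forms $\omega=\mu\,\varphi$, with $\mu$ a rational function, which have no residues and satisfy
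\begin{equation}\label{order}
\ord_p\omega+\ord_p\varphi\geq-k_p-1
\end{equation}
at every $p\in S^2$. For $\omega=dY\in\Ob$, we define the real quadratic form
\begin{equation}\label{defB}
\B(\omega)=\Re\Bigg(\sum_{p\text{ not an end}}\s{\overline{f(p)}}{\Res_p(R_Y\,df)}+2\sum_{p\text{ non-planar end}}\s{\Re Y(p)}{\Res_p(R_f\,dY)}\Bigg).
\end{equation}
We shall see that $Y$ is holomorphic at the non-planar ends, and that $\B$ does not depend on the choice of $f$ and $Y$. The \emph{defect} $\delta$ is the maximal dimension of a real subspace of $\Ob$ on which $\B\geq0$. It is obtained from the Weierstrass data by finite-dimensional linear algebra. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\Ps:S^2\rightarrow\R^3$ be a branched Willmore sphere as in \eqref{hyp}. Then
\begin{equation}\label{eqmain}
\Ind_W(\Ps)=\npl+3\nnp-3-\delta.
\end{equation}
If all the ends are planar, then $\Ind_W(\Ps)=n-3$ if and only if $\Ob=\{0\}$.
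\end{theorem}

\begin{cor}\label{vanish}
Let $N_1$ be the number of points with $\theta_p\geq3$ and $k_p=1$, and let $N_2$ be the number of points with $\theta_p\geq2$ and $k_p=2$. Then
\[
0\leq\delta\leq2\dim_\C\Ob\leq2\max\{0,\,2N_1+N_2-7\}.
\]
In particular, $\Ind_W(\Ps)=\npl+3\nnp-3$ in each of the following cases:
\begin{itemize}
\item[$\mathrm{(i)}$] all the branch points of $\Ps$, with at most three exceptions, satisfy $(\theta_p,k_p)=(2,1)$ or $k_p\geq3$;
\item[$\mathrm{(ii)}$] $W(\Ps)\leq20\pi$.
\end{itemize}
\end{cor}

Without branch points, this is the formula $\Ind_W(\Ps)=m-3$ of \cite{HM} and \cite{HKM}. Case (ii) contains the range of energies relevant to the $16\pi$ conjecture on sphere eversions (see \cite{eversion}). It is natural to hope that the index always equals $\npl+3\nnp-3$. This is false, even when all the ends are embedded.

\begin{theorem}\label{example}
There exists a complete branched minimal sphere with $20$ embedded planar ends and $8$ interior branch points of multiplicity $3$, whose inversion satisfies
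\[
\Ind_W(\Ps)\leq16<\frac{1}{4\pi}W(\Ps)-3.
\]
\end{theorem}

\subsection{Organisation of the paper}

In section \ref{secvar} we show that it is enough to consider variations which translate a neighbourhood of each end and of each branch point. For such a variation, we obtain
\[
D^2W(\Ps)[\w,\w]=\frac12\,\fp_\Sigma(\Delta_g\xi-2K_g\xi)^2\dv_g,
\]
where $g$ is the metric of $\Ph$, $\xi$ is the normal speed of the induced variation of $\Ph$, and $\mathrm{fp}$ denotes a finite part. This is a version of the renormalised formulas of \cite{mic16} and \cite{mic19}.

Section \ref{secjac} is a local study of singular Jacobi fields. It relies on the correspondence between Jacobi fields and branched minimal surfaces with the same Gauss map, developed by Montiel and Ros \cite{MoR} and by Ejiri and Kotani \cite{EK}. This correspondence was applied to the Willmore index in \cite{HM}, where translations are also used to lower the upper bound.

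In section \ref{secind} we express the index in terms of a space of Jacobi fields, and we prove Theorems \ref{bound} and \ref{main} and Corollary \ref{vanish}. The examples, including that of Theorem \ref{example}, are in section \ref{secex}.

\section{First and second variation of the Willmore functional}\label{secvar}

\subsection{Definitions and notations}

Let $g$ be the metric induced by $\Ph$, so that $\hg=|\Ph|^{-4}g$, and let $L_g=\Delta_g-2K_g$ be the Jacobi operator. We denote by $S$ the finite set made of the ends, the branch points, and the critical points of $\n$.

Given $p\in\Sigma$, we write $\theta=\theta_p$ and $k=k_p$. After a rotation of $\R^3$, there is a coordinate $z$ centred at $p$ in which the Weierstrass representation reads
\begin{equation}\label{weier}
\varphi=\nu\,\eta,\qquad\nu=\big(1-G^2,\,i(1+G^2),\,2G\big),\qquad\n=\frac{(2\Re G,\,2\Im G,\,|G|^2-1)}{1+|G|^2},\qquad G=z^k,
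\end{equation}
where $\eta$ is a scalar meromorphic $1$-form. We fix such a coordinate at each point, and we orient the circles $|z|=\epsilon$ positively. Since $\varphi$ has no residue, $\Ph=\Re f$ near $p$, with $f$ meromorphic and $df=\varphi$.

Near $p$ we have
\begin{equation}\label{metric}
\hg=|z|^{2\theta-2}e^{2\lambda}|dz|^2,\qquad\text{with $\lambda$ Lipschitz.}
\end{equation}
This is clear if $p$ is not an end. At an end, $2|\Ph|^2=|f|^2+\Re\s{f}{f}$, and $\s{f}{f}$ has a pole of order at most $2\theta-1$ because the leading coefficient of $f$ is null. Hence $|z|^{2\theta}|\Ph|^2$ is Lipschitz and positive, which gives \eqref{metric}. Moreover, the mean curvature of $\Ps$ is $\pm2\s{\Ph}{\n}$, which is $O(|z|^{1-\theta})$ at an end. As $(H^2-K)\dv$ is conformally invariant, the second fundamental form $\mathbb{I}$ of $\Ps$ is square integrable. The same invariance and the Gauss--Bonnet formula give $W(\Ps)=\int K_{\hg}\dv_{\hg}-\int K_g\dv_g=4\pi m$.

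Let $\Sigma_\epsilon$ be the complement of the discs $|z|\leq\epsilon$ around the ends. If
\[
\int_{\Sigma_\epsilon}F\dv_g=c_0+\sum_{l=1}^Nc_l\,\epsilon^{-l}+o(1)\qquad\text{as }\epsilon\rightarrow0,
\]
we call $c_0$ the \emph{finite part} and denote it by $\fp F$. Unless another measure is indicated, integrals of functions and $L^2$ norms refer to $d\mathrm{vol}_g$.

\subsection{Reduction to local translations}

Let $\V$ be the space of admissible variations, and let $\V_0\subset\V$ be the space of smooth maps which are constant near each point of $S$.

\begin{lemma}\label{density}
The seminorm
\[
\|\w\|_*^2=\int_\Sigma\left(|\nabla^2\w|^2_{\hg}+|\mathbb{I}|^2_{\hg}|d\w|^2_{\hg}\right)\dv_{\hg}
\]
is finite on $\V$, and $DW(\Ps)$ and $D^2W(\Ps)$ are well defined and continuous for it. Every $\w\in\V$ is a limit for $\|\cdot\|_*$ of elements of $\V_0$ which agree with $\w$ on $S$.
\end{lemma}

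\begin{proof}
Near $p\in S$, the map $v=z^{1-\theta}\partial_z\w$ is bounded, and $\partial_{\bar z}v$ is square integrable for the Lebesgue measure on the punctured disc. Since $v$ is bounded, the puncture does not contribute to the distribution $\partial_{\bar z}v$, so $v\in W^{1,2}_{\mathrm{loc}}$ across $p$. By \eqref{metric}, the $(2,0)$ part of the Hessian of $\w$ is $z^{\theta-1}(\partial_zv-2v\,\partial_z\lambda)\,dz^2$. Thus $\|\w\|_*<\infty$.

In a $\hg$-orthonormal frame, the density of $W(\Ps+t\w)$ with respect to $d\mathrm{vol}_{\hg}$ is a quadratic form in $\nabla^2\Ps+t\nabla^2\w$, whose coefficients are smooth functions of the injective linear map $d\Ps+t\,d\w$. Here $|\nabla^2\Ps|=|\mathbb{I}|$ and $d\w$ is bounded. We may therefore differentiate under the integral for small $t$, and we get $|DW(\Ps)\cdot\w|\leq C\|\w\|_*$ and $|D^2W(\Ps)[\w,\w]|\leq C\|\w\|_*^2$.

Finally, let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Near $p\in S$, set $\chi_\epsilon=\chi(\log|z|/\log\epsilon)$. We have $|\w-\w(p)|\leq C|z|^\theta$, and
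\[
|z|^\theta|d\chi_\epsilon|_{\hg}+|z|^{2\theta}|\nabla^2\chi_\epsilon|_{\hg}\leq\frac{C}{|\log\epsilon|}.
\]
It follows that
\[
\|\chi_\epsilon(\w-\w(p))\|_*^2\leq C\int_{|z|<\epsilon}\left(|\nabla^2\w|_{\hg}^2+|\mathbb{I}|_{\hg}^2\right)\dv_{\hg}+\frac{C}{|\log\epsilon|^2}\int_{\epsilon^2}^\epsilon\frac{dr}{r}\longrightarrow0.
\]
Subtracting $\chi_\epsilon(\w-\w(p))$ from $\w$ for each $p\in S$ gives a map which is constant near each point of $S$. It remains to mollify it away from $S$.
\end{proof}

\subsection{Second variation as a finite part}

The differential of the inversion at $\Ps$ is $R_{\Ph}$. For $\w\in\V_0$, the normal speed of the induced variation of $\Ph$ is thus $\xi=\s{R_{\Ph}\w}{\n}$, and we set
\[
T\w=\frac14L_g\xi.
\]

\begin{prop}\label{second}
Let $\w\in\V_0$. On an open set where $\w$ equals a constant $a$, we have $T\w=\s{a}{\n}$. Furthermore, $DW(\Ps)\cdot\w=0$ and
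\begin{equation}\label{eqsecond}
D^2W(\Ps)[\w,\w]=8\,\fp(T\w)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\Ph_t$ be the inversion of $\Ps_t=\Ps+t\w$, with metric $g_t$, normal $\n_t$ and mean curvature $H_t$. As $H_0=0$, the variation of the mean curvature is $\partial_tH_t|_{t=0}=\frac12L_g\xi=2\,T\w$. Where $\w=a$, the metric of $\Ps_t$ does not depend on $t$, so that
\[
g_t=e^{2\sigma_t}g,\qquad e^{-\sigma_t}=1+2t\s{a}{\Ph}+t^2|a|^2|\Ph|^2.
\]
Differentiating $\Delta_g\Ph_t=2e^{2\sigma_t}H_t\n_t$, we find $(L_g\xi)\,\n=\Delta_g(R_{\Ph}a)=4\s{a}{\n}\n$. This is the first claim. At $t=0$ we also have
\[
\partial_t\sigma_t=-2\s{a}{\Ph},\qquad\partial_t^2\sigma_t=-8\rho_a,\qquad\text{where}\quad\rho_a=\tfrac14\s{R_{\Ph}a}{a},\quad\Delta_g\rho_a=\s{a}{\n}^2.
\]

Let $\Omega$ be the complement of the discs $D_p=\{|z|\leq\epsilon\}$, $p\in S$, with $\epsilon$ so small that $\w$ is constant near each $D_p$. The energy of $\Ps_t$ on the discs is independent of $t$. By the Gauss--Bonnet formula, so is its total curvature on $\Omega$. Using the conformal invariance of $(H^2-K)\dv$, and then the Gauss--Bonnet formula for $g_t$, we obtain
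\[
W(\Ps_t)=C+\int_\Omega(H_t^2-K_{g_t})\dv_{g_t}=C'+\int_\Omega H_t^2\dv_{g_t}-\sum_{p\in S}\int_{\partial D_p}\star\,d\sigma_t,
\]
where $C$ and $C'$ do not depend on $t$. The first derivative at $t=0$ vanishes because there is no flux. The second derivative is
\[
8\int_\Omega(T\w)^2+8\sum_{p\in S}\int_{\partial D_p}\star\,d\rho_{\w(p)}.
\]
If $p$ is not an end, the boundary integral equals $\int_{D_p}(T\w)^2$. If $p$ is an end, $\rho_{\w(p)}$ is a Laurent series $\sum c_{ij}z^i\bar z^j$, and the boundary integral is $4\pi\sum_jj\,c_{jj}\,\epsilon^{2j}$. This series has no constant term, which proves \eqref{eqsecond}.
\end{proof}

\section{Jacobi fields and meromorphic null curves}\label{secjac}

\subsection{Local expansions}

We call \emph{companion} of $\Ph$ a meromorphic map $Y$ from an open subset of $\Sigma$ to $\C^3$ such that $dY$ is a meromorphic multiple of $\varphi$. The map $f$ itself is a companion.

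\begin{lemma}\label{local}
Let $Y$ be a non-constant companion near $p$, let $A$ be its constant Laurent coefficient, and set $s=\ord_pdY+k+1$. Then $s\notin\{-k,0,k\}$ and $Y-A=O(|z|^{s-k})$. Moreover,
\begin{equation}\label{decomp}
Y=A+\beta\,\nu+\widetilde Y,\qquad\widetilde Y=c\,z^s\,\n(p)+O(|z|^{s+1}),\quad c\neq0,
\end{equation}
where the function $\beta$ and the map $\widetilde Y$ are meromorphic.
\end{lemma}

\begin{proof}
Write $dY=\nu\,\zeta$, with $\zeta=(c_0z^{l-1}+\cdots)\,dz$, $c_0\neq0$ and $l=s-k$. The forms $G^j\zeta$, for $j=0,1,2$, have no residue. Hence $l+jk\neq0$, and their primitives without constant term are $I_j=\frac{c_0}{l+jk}z^{l+jk}+\cdots$. We have $Y-A=(I_0-I_2,\,i(I_0+I_2),\,2I_1)$. Taking $\beta=I_0$, we get
\[
\widetilde Y=\big(-(I_2-G^2I_0),\ i(I_2-G^2I_0),\ 2(I_1-GI_0)\big).
\]
The first two components are $O(|z|^{s+k})$, and the third has leading term $2c_0\big(\frac{1}{l+k}-\frac1l\big)z^s$.
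\end{proof}

For a constant companion, we take $A=Y$, $\beta=0$ and $\widetilde Y=0$. Applying the lemma to $f$ at an end, where $s=k-\theta$, we see that $\theta\notin\{k,2k\}$. Therefore
\begin{equation}\label{three}
\text{a non-planar end satisfies }k<\theta\text{ and }\theta\geq3.
\end{equation}

For $a\in\R^3\setminus\{0\}$, formula \eqref{weier} shows that the leading term of $\s{a}{\n}$ at $p$ is a non-zero constant if $\s{a}{\n(p)}\neq0$, and is of the form $\Re(c'z^k)$ with $c'\neq0$ otherwise. A function whose leading term is homogeneous of integer degree $s$ belongs to $L^2$ near $p$ if and only if $s+\ord_p\varphi\geq0$. Hence
\begin{equation}\label{Zj}
Z_j:=\{a\in\R^3:\s{a}{\n}\in L^2\text{ near }p_j\}=
\begin{cases}\n(p_j)^\perp&\text{if $p_j$ is planar,}\\ \{0\}&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{L2}
Let $Y$ be a companion near $p$, and let $a\in\R^3$. Then $\s{\Re Y-a}{\n}\in L^2$ near $p$ if and only if $\omega=dY$ satisfies \eqref{order} at $p$ and $\s{\Re A-a}{\n}\in L^2$ near $p$. If \eqref{order} holds at $p$, then:
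\begin{itemize}
\item[$\mathrm{(i)}$] the forms $Y\times df$, $\s{Y}{df}$, $f\times dY$ and $\s{f}{dY}$ have no residue at $p$;
\item[$\mathrm{(ii)}$] if $p$ is not an end, $\s{Y}{\n}\in L^2$ near $p$, and if $p$ is an end, $\Res_p(R_Y\,df)=0$;
\item[$\mathrm{(iii)}$] if $p$ is a planar end, $\Res_p(R_f\,dY)=0$, and if $p$ is a non-planar end, $Y$ is holomorphic at $p$ and $Y(p)=A$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $Y$ is not constant. Since $\s{\nu}{\n}=0$, we have
\[
\s{\Re Y-a}{\n}=\s{\Re A-a}{\n}+\Re\s{\widetilde Y}{\n}.
\]
The first term vanishes or has leading degree $0$ or $k$. The second has leading term $\Re(cz^s)$, with $s\notin\{0,k\}$. The leading terms cannot cancel, so the sum is in $L^2$ if and only if both terms are. Now \eqref{order} is exactly the inequality $s+\ord_p\varphi\geq0$. This proves the equivalence, and the first part of (ii).

Write $dY=\nu\,\zeta$, and let $f=A'+\beta'\nu+\widetilde f$ be the decomposition \eqref{decomp} of $f$. Condition \eqref{order} is symmetric in $dY$ and $df$, and it says that $\widetilde Y\eta$ and $\widetilde f\zeta$ are holomorphic. Since $\nu$ is null, the expressions $x\times\nu$, $\s{x}{\nu}$ and $R_x\nu$ do not change when a multiple of $\nu$ is added to $x$. Thus $Y\times df-A\times df=(\widetilde Y\times\nu)\,\eta$ is holomorphic, while $A\times df$ is exact. The other forms in (i) are treated in the same way.

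At an end, $s\geq\theta+1$, so $\widetilde Y$ is holomorphic, and so is $R_Y\,df-R_A\,df=(R_{A+\widetilde Y}\nu-R_A\nu)\,\eta$. This completes (ii). At a planar end, $\widetilde f=O(|z|^{k-\theta})$ is holomorphic, and the same argument applies to $R_f\,dY$. At a non-planar end, $s-k>0$, so $Y-A$ vanishes at $p$.
\end{proof}

\subsection{Green's formula}

In a conformal coordinate away from $S$, the vector $\partial_z\n$ is a multiple of $\partial_{\bar z}\Ph$, and
\[
\n\times\partial_z\Ph=i\,\partial_z\Ph,\qquad\n\times\partial_z\n=-i\,\partial_z\n.
\]

\begin{lemma}\label{green}
Let $P$ and $V$ be smooth maps from an open subset of $\Sigma\setminus S$ to $\R^3$, such that $\partial_zP$ is a multiple of $\partial_z\Ph$ and $\s{\partial_zV}{\partial_z\Ph}=0$. Set $u=\s{P}{\n}$ and $\xi=\s{V}{\n}$. Then
\[
u\star d\xi-\xi\star du=\s{P}{\star\,dV}-\s{V}{\star\,dP}-d\s{P\times V}{\n}.
\]
\end{lemma}

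\begin{proof}
The tangential part of $V_z$ is a multiple of $\Ph_z$, and $u_z=\s{P}{\n_z}$. Hence
\begin{align*}
\partial_z\s{P\times V}{\n}&=\s{V}{\n\times P_z}-\s{P}{\n\times V_z}+i\s{P\times V}{\n\times\n_z}\\
&=i\s{V}{P_z}-i\big(\s{P}{V_z}-u\s{V_z}{\n}\big)+i\big(u\s{V}{\n_z}-\xi u_z\big)\\
&=i\big(u\xi_z-\xi u_z-\s{P}{V_z}+\s{V}{P_z}\big).
\end{align*}
The lemma follows, since $\star\,dF=2\Re(-iF_z\,dz)$ for a real function $F$.
\end{proof}

The hypothesis on $V$ holds for $V=a$ and for $V=R_{\Ph}a$, where $a\in\R^3$ is constant.

\begin{lemma}\label{jacobi}
Let $u$ be a solution of $L_gu=0$ on $\Sigma\setminus S$. Assume that $u\in L^2$ near the points of $S$ which are not ends, and that $u-\s{a_j}{\n}\in L^2$ near $p_j$ for some $a_j\in\R^3$. Then $u=\s{P}{\n}$ for a harmonic map $P:\Sigma\setminus S\rightarrow\R^3$ such that $2\,\partial P$ is a meromorphic multiple of $\varphi$ on $\Sigma$. Its residues $r_p\in\R^3$ vanish at the ends. For $\w\in\V_0$, $\xi=\s{R_{\Ph}\w}{\n}$ and small $\epsilon$, we have
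\begin{equation}\label{parts}
4\int_{\Sigma_\epsilon}u\,T\w=2\pi\sum_{p\in S\setminus\{p_1,\cdots,p_n\}}\s{R_{\Ph(p)}\w(p)}{r_p}-\sum_{j=1}^n\int_{|z|=\epsilon}(u\star d\xi-\xi\star du),
\end{equation}
where the $j$-th circle is centred at $p_j$.
\end{lemma}

\begin{proof}
We recall the construction of \cite{MoR} and \cite{EK}. Put $e^{2\psi}=2\s{\n_z}{\n_{\bar z}}$. Then $\n_{z\bar z}=-\frac12e^{2\psi}\n$ and $\n_{zz}=2\psi_z\n_z$, and the equation for $u$ is $u_{z\bar z}=-\frac12e^{2\psi}u$. The map
\[
P=u\,\n+2e^{-2\psi}(u_z\n_{\bar z}+u_{\bar z}\n_z)
\]
does not depend on the coordinate, and $P_z=2(e^{-2\psi}u_z)_z\,\n_{\bar z}=\mu\,\Ph_z$ for some function $\mu$. The vector $P_{z\bar z}=\mu_{\bar z}\Ph_z$ is real and null, hence zero. So $\mu$ is holomorphic on $\Sigma\setminus S$.

The potential $e^{2\psi}$ is smooth across $S$. Interior estimates on discs of radius $|z|/2$ and the $L^2$ hypotheses give, for the Euclidean norm in the coordinate $z$,
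\begin{equation}\label{growth}
|u|+|z||du|=o(|z|^{-\theta})\quad\text{if $p$ is not an end},\qquad|u_j|+|z||du_j|=o(|z|^{\theta})\quad\text{at }p_j,
\end{equation}
where $u_j=u-\s{a_j}{\n}$. The harmonic map $P$ thus has at most polynomial growth, and $\partial P$ is meromorphic. Its residues are real, because $P$ is single-valued. Lemma \ref{green}, with $V=b\in\R^3$, gives
\begin{equation}\label{flux}
\int_{|z|=\epsilon}\big(u\star d\s{b}{\n}-\s{b}{\n}\star du\big)=-2\pi\s{b}{r_p}.
\end{equation}
At $p_j$, the same identity holds with $u_j$ and $P-a_j$ in place of $u$ and $P$. Letting $\epsilon\rightarrow0$ and using \eqref{growth}, we get $r_{p_j}=0$.

To prove \eqref{parts}, we apply Green's formula to $uL_g\xi-\xi L_gu$ after removing small discs around the other points of $S$. Near such a point, $\xi=\s{R_{\Ph(p)}\w(p)}{\n}+\xi_1$, where $|\xi_1|+|z||d\xi_1|=O(|z|^\theta)$. By \eqref{growth}, the contribution of $\xi_1$ tends to zero with the radius. The remaining contribution is given by \eqref{flux}.
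\end{proof}

The map $P$ is determined by the conditions that $\s{P}{\n}=u$ and that $P_z$ is a multiple of $\Ph_z$, since they imply $\s{P}{d\n}=du$. Conversely, if $Y$ is a companion, then $u=\s{\Re Y}{\n}$ satisfies $u_{z\bar z}=\s{\Re Y}{\n_{z\bar z}}$, that is $L_gu=0$, and the associated map is $P=\Re Y$.

\section{Index formula}\label{secind}

\subsection{Index and singular Jacobi fields}

\begin{definition}
Let $\V_1=\{\w\in\V_0:\w(p_1)=\cdots=\w(p_n)=0\}$. We denote by $\K$ the space of pairs $(u,a)$, with $u\in L^2_{\mathrm{loc}}(\Sigma\setminus\{p_1,\cdots,p_n\})$ and $a=(a_1,\cdots,a_n)\in(\R^3)^n$, such that
\[
u-\s{a_j}{\n}\in L^2\text{ near each }p_j,\qquad\int_\Sigma u\,T\w=0\quad\text{for all }\w\in\V_1.
\]
For $(u,a)\in\K$, we choose $\w\in\V_0$ with $\w(p_j)=a_j$ for all $j$, and we set
\begin{equation}\label{defBB}
B(u,a)=\fp(T\w)^2-\int_\Sigma(u-T\w)^2=\fp\big(2u\,T\w-u^2\big).
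\end{equation}
\end{definition}

The last expression shows that $B$ does not depend on the choice of $\w$. For a quadratic form $q$, we write $\kappa(q)$ for the maximal dimension of a subspace on which $q\geq0$.

\begin{prop}\label{abstract}
Let $E$ be a subspace of $(\R^3)^n$, and let $\K_E=\{(u,a)\in\K:a\in E\}$. The index of $D^2W(\Ps)$ on the space of admissible variations with $(\w(p_1),\cdots,\w(p_n))\in E$ is $\dim E-\kappa(B|_{\K_E})$. In particular,
\[
\Ind_W(\Ps)=3n-\kappa(B).
\]
\end{prop}

\begin{proof}
A continuous quadratic form has the same index as its pull-back by a linear map with dense image. By Lemma \ref{density}, we may therefore work in $\V_0$.

Choose a linear map $a\mapsto\w_a$ from $E$ to $\V_0$ with $\w_a(p_j)=a_j$, and set $v_a=T\w_a$ and $q(a)=\fp v_a^2$. The elements $y$ of $T\V_1$ are bounded and vanish near the ends, so $\ell_a(y)=\int v_a\,y$ is well defined. For $\w_1\in\V_1$ and $y=T\w_1$, Proposition \ref{second} gives
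\[
\tfrac18D^2W(\Ps)[\w_a+\w_1,\w_a+\w_1]=q(a)+2\ell_a(y)+\|y\|^2.
\]
Let $\mathscr{H}$ be the closure of $T\V_1$ in $L^2$. Let $E_1\subset E$ be the subspace of those $a$ for which $\ell_a$ is bounded for the $L^2$ norm. For $a\in E_1$, let $h_a\in\mathscr{H}$ represent $\ell_a$. Choose a complement $E_2$ of $E_1$ in $E$, and define $\Lambda_y\in E_2^*$ by $\Lambda_y(a)=\ell_a(y)$.

The pairs $(y,\Lambda_y)$, for $y\in T\V_1$, are dense in $\mathscr{H}\times E_2^*$. Indeed, suppose that $(h,a)\in\mathscr{H}\times E_2$ annihilates all of them. Then $\ell_a(y)=-\int hy$ is bounded, so $a=0$, and then $h=0$. The index that we are looking for is thus the index of
\[
(a',a'',\Lambda,y)\longmapsto q(a'+a'')+2\Lambda(a'')+\|y+h_{a'}\|^2-\|h_{a'}\|^2
\]
on $E_1\times E_2\times E_2^*\times\mathscr{H}$. We make the change of variables $y'=y+h_{a'}$ and $\Lambda'=\Lambda+q(a'+\frac12a'',\,\cdot\,)$, where $q(\,\cdot\,,\,\cdot\,)$ is the polar form of $q$. The quadratic form becomes
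\[
q_1(a')+2\Lambda'(a'')+\|y'\|^2,\qquad q_1(a')=q(a')-\|h_{a'}\|^2.
\]
Its index is $\Ind q_1+\dim E_2=\dim E-\kappa(q_1)$.

On the other hand, $(u,a)\in\K_E$ if and only if $v_a-u$ belongs to $L^2$ and represents $\ell_a$. This means that $a\in E_1$ and $v_a-u=h_a+u_0$, with $u_0\in\mathscr{H}^\perp$. In that case, $B(u,a)=q_1(a)-\|u_0\|^2$. A subspace on which $B\geq0$ therefore projects injectively onto a subspace on which $q_1\geq0$. Conversely, the latter can be lifted by taking $u_0=0$. Hence $\kappa(B|_{\K_E})=\kappa(q_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}

\begin{proof}
With the notation \eqref{Zj}, consider the space
\[
\Nn=\big\{\big(\s{b}{\n},(b+t_1,\cdots,b+t_n)\big):b\in\R^3,\ t_j\in Z_j\big\}.
\]
As the Gauss map is not constant, $\s{b}{\n}$ vanishes identically only for $b=0$. Thus $\dim\Nn=3+2\npl$.

By translation invariance, the constant variation $b$ lies in the kernel of $D^2W(\Ps)$, and $Tb=\s{b}{\n}$. Polarising \eqref{eqsecond}, we obtain $\int\s{b}{\n}\,T\w=0$ for all $\w\in\V_1$. Hence $\Nn\subset\K$. Now let $\w\in\V_0$ satisfy $\w(p_j)=t_j\in Z_j$. Then $T\w\in L^2$, and we can use $b+\w$ in \eqref{defBB} to get
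\[
B\big(\s{b}{\n},(b+t_j)_j\big)=\tfrac18D^2W(\Ps)[b+\w,b+\w]-\int_\Sigma(T\w)^2=0.
\]
So $\kappa(B)\geq3+2\npl$, and Proposition \ref{abstract} gives
\[
\Ind_W(\Ps)\leq3n-3-2\npl=\npl+3\nnp-3.
\]
Finally, $\npl+3\nnp\leq m$ by \eqref{three}.
\end{proof}

\subsection{Explicit formula in genus zero}

From now on, $\Sigma=S^2$. For a rational companion $Y$, we denote by $A_j$ its constant Laurent coefficient at $p_j$.

\begin{prop}\label{explicit}
The elements of $\K$ are exactly the pairs $(u,a)$ such that
\begin{equation}\label{descr}
u=\s{\Re Y}{\n},\qquad dY\in\Ob,\qquad a_j-\Re A_j\in Z_j\quad(1\leq j\leq n),
\end{equation}
for some rational map $Y$. For such a pair, $B(u,a)=\frac\pi4\B(dY)$.
\end{prop}

\begin{proof}
\emph{Step 1: description of $\K$.} Let $(u,a)\in\K$. Since $R_{\Ph}$ is invertible, every $\xi\in C_c^\infty(\Sigma\setminus S)$ is the normal speed of an element of $\V_1$. Hence $L_gu=0$ on $\Sigma\setminus S$, and Lemma \ref{jacobi} applies. An element of $\V_1$ can take arbitrary values at the points of $S$ which are not ends, so \eqref{parts} shows that all the residues $r_p$ vanish. As $\Sigma=S^2$, we get $P=\Re Y$ for a rational companion $Y$. Lemma \ref{L2} then gives \eqref{descr}. Conversely, a pair satisfying \eqref{descr} belongs to $\K$ by Lemma \ref{L2} and \eqref{parts}.

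\emph{Step 2: the finite part of $\int u\,T\w$.} Let $\w\in\V_0$ satisfy $\w(p_j)=a_j$. By \eqref{parts} and Lemma \ref{green},
\[
4\int_{\Sigma_\epsilon}u\,T\w=-\sum_{j=1}^n\Re\int_{|z|=\epsilon}\big(\s{Y}{\star\,dV}-\s{V}{\star\,dY}\big),
\]
where $V=R_{\Ph}a_j$ near $p_j$. Expand $Y=\sum y_lz^l$ and $V=\sum V_{\alpha\beta}z^\alpha\bar z^\beta$. The integral over the circle equals
\[
2\pi\sum_{l+\alpha=\beta}(\alpha+\beta-l)\s{y_l}{V_{\alpha\beta}}\,\epsilon^{2\beta}.
\]
Its constant term is $-4\pi\Res_{p_j}\s{V^0}{dY}$, where $V^0=\sum_\alpha V_{\alpha0}z^\alpha$. Let $f_0$ be the constant Laurent coefficient of $f$ at $p_j$. Since $\Ph=\frac12(f+\bar f)$, we have
\[
V^0=\tfrac14R_fa_j+\tfrac12\big(\s{f}{\bar f_0}a_j-\s{f}{a_j}\bar f_0-\s{\bar f_0}{a_j}f\big)+\text{constant}.
\]
The scalar product of the middle term with $dY$ is a linear combination, with constant coefficients, of $\s{f}{dY}$ and of the components of $f\times dY$. It has no residue, by Lemma \ref{L2} (i). As $R_f$ is symmetric, we obtain
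\begin{equation}\label{fp1}
\fp u\,T\w=\frac\pi4\Re\sum_{j=1}^n\s{a_j}{\Res_{p_j}(R_f\,dY)}=\frac\pi4\Re\sum_{p\text{ non-planar end}}\s{\Re Y(p)}{\Res_p(R_f\,dY)}.
\end{equation}
The second equality follows from Lemma \ref{L2} (iii) and \eqref{descr}.

\emph{Step 3: the finite part of $\int u^2$.} Put $U=\s{Y}{\n}$, so that $u^2=\frac12|U|^2+\frac12\Re(U^2)$. With $f'=\partial_zf$, we have $d\mathrm{vol}_g=\frac i4|f'|^2dz\wedge d\bar z$ and
\[
Y=U\n+\frac{\s{Y}{\overline{f'}}f'+\s{Y}{f'}\overline{f'}}{|f'|^2}.
\]
Taking the scalar product with $Y$ and with $\bar Y$, we find
\begin{equation}\label{UU}
U^2|f'|^2=\s{R_Yf'}{\overline{f'}},\qquad|U|^2|f'|^2=|Y\times f'|^2-|\s{Y}{f'}|^2.
\end{equation}
By Lemma \ref{L2} (ii), we may compute the finite parts by removing the discs $|z|\leq\epsilon$ around all the points of $S$. Let $\alpha$ be a rational $1$-form and $F$ a rational function, both with poles in $S$. By Stokes' theorem, the integral of $\alpha\wedge d\bar F$ outside these discs is $\sum_{p\in S}\int_{|z|=\epsilon}\bar F\alpha$. This is a Laurent series in $\epsilon$ with constant term
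\[
2\pi i\sum_{p\in S}\overline{F_0(p)}\,\Res_p\alpha,
\]
where $F_0(p)$ is the constant Laurent coefficient of $F$ at $p$.

The forms $Y\times df$ and $\s{Y}{df}$ have no residues, so they are exact on $S^2$. The second identity in \eqref{UU} therefore gives $\fp|U|^2=0$. The first one, together with Lemma \ref{L2} (ii), gives
\begin{equation}\label{fp2}
\fp u^2=\frac12\Re\,\fp U^2=-\frac\pi4\Re\sum_{p\text{ not an end}}\s{\overline{f(p)}}{\Res_p(R_Y\,df)}.
\end{equation}
Substituting \eqref{fp1} and \eqref{fp2} in \eqref{defBB}, we get $B(u,a)=\frac\pi4\B(dY)$.

This also shows that \eqref{defB} is well defined. Indeed, $B(u,a)$ does not involve the imaginary constants in $f$ and $Y$. Adding $b\in\R^3$ to $Y$ amounts to replacing $(u,\w)$ by $(u+Tb,\w+b)$, which changes neither $u-T\w$ nor $D^2W(\Ps)[\w,\w]$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and of Corollary \ref{vanish}}

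\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{explicit}, the map $(u,a)\mapsto dY$ is a real linear surjection from $\K$ onto $\Ob$. Its kernel is $\Nn$, and $B$ is the pull-back of $\frac\pi4\B$. Therefore
\[
\kappa(B)=\dim\Nn+\kappa(\B)=3+2\npl+\delta,
\]
and \eqref{eqmain} follows from Proposition \ref{abstract}.

If all the ends are planar, the second sum in \eqref{defB} is empty, so $\B(i\omega)=-\B(\omega)$. Hence $\delta\geq1$ as soon as $\Ob\neq\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vanish}]
As in \cite{bryant} and \cite{LN}, we count the poles of a quartic differential. The Hopf differential $h=\s{\partial_z^2\Ph}{\n}\,dz^2$ is locally a constant multiple of $\eta\,dG$, so that $\ord_ph=\ord_p\varphi+k_p-1$. To $\omega=\mu\varphi\in\Ob$ we associate $\mu h^2$. This map is linear and injective. If $\omega\neq0$ and $s=\ord_p\omega+k+1$, then
\[
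\ord_p(\mu h^2)=(s+\ord_p\varphi)+k-3,\qquad s+\ord_p\varphi\geq0,\qquad s\notin\{-k,0,k\},
\]
by \eqref{order} and Lemma \ref{local}. A pole can thus only occur if $k\leq2$, and its order is at most $3-k$.

If $k=2$ and $\theta=1$, then $\ord_p\varphi\in\{0,-2\}$. A pole would require $s\in\{0,2\}$, which is excluded. If $k=1$ and $\theta\leq2$, then $p$ is not an end, by \eqref{three}. Hence $s\geq-1$, which forces $s\geq2$, and again there is no pole.

Set $e_p=2$ at the points counted by $N_1$, $e_p=1$ at those counted by $N_2$, and $e_p=0$ elsewhere. We have shown that $\ord_p(\mu h^2)\geq-e_p$. So $\Ob$ embeds in the space of holomorphic sections of a line bundle of degree $2N_1+N_2-8$ on $S^2$. This proves the inequality, and case (i) follows.

For (ii), note that $e_p\leq\theta+k-2=\ord_ph$ if $p$ is not an end. At an end, $e_p-\ord_ph=e_p+\theta+2-k$. This number is at most $1$ if the end is planar, since then $e_p=0$. It is at most $\theta+3\leq2\theta$ otherwise. As $\sum_p\ord_ph=-4$, we obtain
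\[
2N_1+N_2=\sum_pe_p\leq2m-4,
\]
which is at most $6$ when $m\leq5$.
\end{proof}

\begin{rem}\label{normal}
Let us restrict to the admissible variations which are normal at the ends, that is $E=\prod_j\R\,\n(p_j)$. The space $\Nn\cap\K_E$ is isomorphic to the space of vectors $b$ which are parallel to $\n(p_j)$ at every non-planar end. By Proposition \ref{abstract}, the restricted index is at most $n-3$ if $\nnp=0$, at most $n-1$ if $\nnp\geq1$ and the non-planar ends are parallel, and at most $n$ otherwise. These bounds hold in every genus, and they refine the bound $n$ of \cite{mic19}. They are equalities if $\Sigma=S^2$ and $\Ob=\{0\}$, since then $\K=\Nn$.
\end{rem}

\section{Examples}\label{secex}

For two polynomials $s_1$ and $s_2$, we write
\[
\nu(s_1,s_2)=\big(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\big).
\]
A non-zero exact rational multiple $\varphi$ of $\nu(s_1,s_2)\,dz$ defines a minimal surface $\Ph=\Re\int\varphi$ with Gauss map $s_2/s_1$. We always translate it so that it avoids the origin.

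\subsection{Spheres with one or two ends}

Corollary \ref{vanish} (i) applies to the following surfaces.
\begin{itemize}
\item The Enneper surfaces $\varphi=\nu(1,z^k)\,dz$, $k\geq1$, have one non-planar end. Their inversions have energy $4\pi(2k+1)$ and are stable.
\item The surfaces $\varphi=z^{-2}\nu(1,z^k)\,dz$, $k\geq2$, have one planar end and one non-planar end. Their inversions have energy $8\pi k$ and index $1$.
\item The form $\varphi=z^{-4}\nu(1+z^2,z^3-z)\,dz$ defines a minimal immersion of $\C\setminus\{0\}$ with two non-planar ends of multiplicity $3$. Its inversion has energy $24\pi$ and index $3$. Both inequalities in \eqref{eqbound} are equalities, and the index is larger than the number of ends.
\end{itemize}

\subsection{Proof of Theorem \ref{example}}

\begin{proof}
We use the correspondence between contact curves and null curves (see Bryant \cite{bryant88}), in a form which can be checked directly. Let
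\[
y=\sqrt{55/7},\qquad x=z^4,\qquad\Pi=x^2-2yx+1.
\]
As a polynomial in $z$, $\Pi$ has $8$ simple zeros. Consider
\begin{align*}
\gamma_1&=35x^2+14yx-1,&\gamma_2&=z\,(15x^2+6yx-5),\\
\gamma_4&=z^3(35+14yx-x^2),&\gamma_3&=z^2(15+6yx-5x^2).
\end{align*}
These polynomials satisfy $\gamma_{5-i}(z)=z^{11}\gamma_i(1/z)$. Write $[u,v]=uv'-u'v$, where the prime is the derivative in $z$. Expanding, we find
\begin{gather}
5[\gamma_1,\gamma_4]=7[\gamma_2,\gamma_3]=-5z^2(105+588yx+1494x^2+588yx^3+105x^4),\label{w1}\\
5[\gamma_1',\gamma_4']-7[\gamma_2',\gamma_3']=1050\,\Pi^2,\label{w2}\\
[\gamma_1,\gamma_2]=5\,(1+36yx+350x^2+84yx^3+105x^4).\label{w3}
\end{gather}

\emph{Step 1: the jets at the zeros of $\Pi$.} Let $\vartheta=2z\frac{d}{dz}-11$. For each $\gamma=\gamma_i$, the two polynomials
\begin{equation}\label{congr}
(x^2-1)(\vartheta^2+9)\gamma-8(x^2+1)\vartheta\gamma,\qquad(x^2-1)(\vartheta^3-91\vartheta)\gamma+216(x^2+1)\gamma
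\end{equation}
are divisible by $\Pi$. Indeed, the quotients are
\begin{align*}
&42\,(1+4yx-5x^2)\quad\text{and}\quad-42\,(13+36yx+95x^2)&&\text{for }\gamma_1,\\
&6\,(15+28yx+5x^2)\quad\text{and}\quad-18\,(35+28yx+65x^2)&&\text{for }\gamma_2.
\end{align*}
The cases of $\gamma_3$ and $\gamma_4$ follow from the symmetry $\gamma(z)\mapsto z^{11}\gamma(1/z)$, which changes the signs of $\vartheta$ and of $(x^2+1)/(x^2-1)$.

Let $z_0$ be a zero of $\Pi$. Near $z_0$, we use the coordinate $\tau=\Pi/(2x)=\frac12(x+x^{-1})-y$, and we set $\Gamma=z^{-11/2}\gamma$ and $\sigma=\frac12(x-x^{-1})$. The operator $\vartheta$ acts on $\Gamma$ as $8\sigma\frac{d}{d\tau}$, and $\sigma\frac{d\sigma}{d\tau}=\tau+y$. At $z_0$, the quantities $\vartheta\gamma$, $\vartheta^2\gamma$ and $\vartheta^3\gamma$ therefore correspond to
\[
8\sigma\Gamma_\tau,\qquad64(\sigma^2\Gamma_{\tau\tau}+y\Gamma_\tau),\qquad512\,\sigma(\sigma^2\Gamma_{\tau\tau\tau}+3y\Gamma_{\tau\tau}+\Gamma_\tau).
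\]
At this point we also have $\sigma^2=48/7$ and $(x^2+1)/(x^2-1)=y/\sigma$. The vanishing of \eqref{congr} at $z_0$ becomes
\begin{equation}\label{jets}
\Gamma_{\tau\tau}=\alpha\,\Gamma,\qquad\Gamma_{\tau\tau\tau}=-3\alpha\,\Gamma_\tau\qquad\text{at }z_0,\qquad\text{with }\alpha=-\frac{9}{64\sigma^2}.
\end{equation}
These relations hold for every linear combination of the $\gamma_i$. If $\Gamma$ and $\Gamma^*$ correspond to two such combinations $\gamma$ and $\gamma^*$, they give
\begin{equation}\label{jets2}
(\Gamma\,\Gamma^*)_{\tau\tau\tau}=0,\qquad(\Gamma\,\Gamma^*_\tau-\Gamma_\tau\Gamma^*)_\tau=0\qquad\text{at }z_0.
\end{equation}
The first identity says that
\begin{equation}\label{nores}
\frac{\Gamma\,\Gamma^*}{\tau^4}\,d\tau=32\,\frac{(x^2-1)\,\gamma\,\gamma^*}{\Pi^4}\,dz\quad\text{has no residue at }z_0.
\end{equation}
The second one shows that $[\gamma,\gamma^*]$ cannot have a simple zero at $z_0$.

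\emph{Step 2: the minimal surface.} For a small $\epsilon>0$, let
\[
s=(s_1,s_2)=(\gamma_1+\epsilon\gamma_4,\ \gamma_2),\qquad t=(5\gamma_4,\ -7\gamma_3),\qquad D=[s_1,s_2].
\]
As a function of $x\in\R$, the quartic in \eqref{w3} is strictly convex, because $700+504yx+1260x^2$ has negative discriminant. It is negative at $x=-1/10$. So it has two simple real roots and two non-real conjugate roots, and $[\gamma_1,\gamma_2]$ has $16$ simple zeros in $z$. The leading term of $[\gamma_4,\gamma_2]$ is $30z^{19}$. Hence, for small $\epsilon$, the polynomial $D$ has $19$ simple zeros: sixteen are close to the previous ones, and three are asymptotic to the roots of $30\epsilon z^3+525=0$. It follows that $s_1$ and $s_2$ have no common zero and, by Step 1, that $D$ and $\Pi$ have no common zero.

Define a rational $2\times2$ matrix $F$ by $Fs=t$ and $Fs'=t'$. By \eqref{w1}, $s\cdot t'=s'\cdot t$, so $F$ is symmetric. Differentiating, we get $F's=0$ and, by \eqref{w2},
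\[
s'\cdot F's'=s'\cdot t''-t'\cdot s''=1050\,\Pi^2.
\]
These relations determine the symmetric matrix $F'$:
\[
F'=1050\,\frac{\Pi^2}{D^2}\begin{pmatrix}s_2^2&-s_1s_2\\-s_1s_2&s_1^2\end{pmatrix}.
\]
Consequently, the form
\[
\varphi=\frac{\Pi^2}{D^2}\,\nu(s_1,s_2)\,dz
\]
is exact. It has a double pole at each of the $19$ zeros of $D$. It also has a double pole at infinity, since $\Pi^2\nu(s_1,s_2)$ and $D^2$ both have degree $38$. Its only zeros are double zeros at the $8$ zeros of $\Pi$. The associated minimal surface is not flat, as $D\neq0$. It has $8$ interior branch points of multiplicity $3$, and $20$ ends of multiplicity $1$ without flux, which are therefore embedded and planar. Thus $m=n=20$.

\emph{Step 3: the defect.} Let
\[
\omega=\frac{x^2-1}{\Pi^4}\,\nu(s_1,s_2)\,dz.
\]
Its coefficient is $O(|z|^{-2})$ at infinity, so its only poles are the zeros of $\Pi$, where $\ord\omega=-4$ and $\ord\varphi=2$. By \eqref{nores}, it has no residue. At every point of $S^2$ we have $\ord_p\omega+\ord_p\varphi\geq-2\geq-k_p-1$. Hence $\omega$ is a non-zero element of $\Ob$, and Theorem \ref{main} gives $\Ind_W(\Ps)\leq n-4=16$.
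\end{proof}

\begin{rem}
Condition \eqref{order} says that $(\ord_p\omega+1)+(\ord_p\varphi+1)+k_p>0$, so it is preserved under pull-back by a non-constant rational map. Composing the preceding example with a rational map of degree $d$ which is unramified over the ends, we obtain spheres with $m=20d$ embedded planar ends and index at most $m-4$, for every $d\geq1$.
\end{rem}

\end{document}
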